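\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\renewcommand{\k}{\kappa}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the optimal quenched CLT rates]
{A short proof of the optimal rates in the quenched central limit theorem
for hitting times of random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahn and Peterson found the exact order of the error in the quenched central
limit theorem for hitting times of a one-dimensional random walk in an i.i.d.\
random environment, in the regime where this error exceeds $n^{-1/2}$. We give
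a short, self-contained proof of their two theorems. The main new ingredient is
Harris's inequality. The proof needs neither stable limit theorems nor precise
tail asymptotics, and it removes their non-lattice assumption.
\end{abstract}

\maketitle

\section{Introduction}

A transient random walk in a random environment (RWRE) on $\Z$ is slowed down
by rare stretches of the environment that push it backwards. When these traps
are mild enough, the hitting times of the walk obey a central limit theorem
(CLT) in almost every environment. Even then the traps can determine the speed
of convergence, making it slower than the Berry--Esseen rate $n^{-1/2}$. Ahn and
Peterson bounded the error from above in \cite{AP19} and found its exact order
in \cite{AP20}. The purpose of this paper is to give a simpler proof of the
results of \cite{AP20}.

\subsection{The model and previous results}

Given an environment $\w=(\w_x)_{x\in\Z}\in(0,1)^\Z$, the walk starts at $0$
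and steps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise.
We write $P_\w$, $E_\w$ and $\Var_\w$ for this quenched law and its expectation
and variance. The environment is random, with law $P$ and expectation $E$. Put
$\rho_x=(1-\w_x)/\w_x$.

\begin{asm}\label{asm:iid}
Under $P$ the variables $\w_x$, $x\in\Z$, are i.i.d.
\end{asm}

\begin{asm}\label{asm:k}
$E[\log\rho_0]<0$, and $E[\rho_0^\k]=1$ for some $\k>2$.
\end{asm}

The condition $E[\log\rho_0]<0$ makes the walk transient to the right in almost
every environment \cite{Sol}. Let $T_n$ be the hitting time of $n$, let $\Phi$
be the standard normal distribution function, and set
\[
F_{n,\w}(x)=P_\w\left(\frac{T_n-E_\w[T_n]}{\sqrt{\Var_\w(T_n)}}\le x\right),
\qquad \Delta_n=\|F_{n,\w}-\Phi\|_\infty .
\]
The quenched CLT of \cite{Ali,Gol,Pet} says that $\Delta_n\to0$, $P$-a.s. By
\cite{AP19}, almost surely $\Delta_n=O(n^{-1/2})$ if $\k>3$, and
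$\Delta_n=o(n^{-\frac32+\frac3\k+\varepsilon})$ for every $\varepsilon>0$ if
$\k\in(2,3]$.

\subsection{Main results}

We prove the following versions of Theorems 1.5 and 1.6 of \cite{AP20}.

\begin{thm}\label{th:main}
Under Assumptions \ref{asm:iid} and \ref{asm:k} with $\k\in(2,3)$,
\begin{equation}\label{LI}
\liminf_{n\to\infty} n^{\frac32-\frac3\k}\,\|F_{n,\w}-\Phi\|_\infty=0,
\qquad P\text{-a.s.},
\end{equation}
and
\begin{equation}\label{LS}
\limsup_{n\to\infty} n^{\frac32-\frac3\k}\,\|F_{n,\w}-\Phi\|_\infty=\infty,
\qquad P\text{-a.s.}
\end{equation}
\end{thm}

\begin{thm}\label{th:k3}
Suppose that Assumptions \ref{asm:iid} and \ref{asm:k} hold with $\k=3$, and
that $E[\rho_0^3\log\rho_0]<\infty$. Then for some constants $0<\ell<u<\infty$,
\[
\lim_{n\to\infty}P\left(\ell\le\frac{\sqrt n}{\log n}\,
\|F_{n,\w}-\Phi\|_\infty\le u\right)=1 .
\]
\end{thm}

\begin{rem}
In \cite{AP20} both theorems assume that $\log\rho_0$ is non-lattice and that
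$E[\rho_0^\k\log\rho_0]<\infty$. Theorem \ref{th:main} shows that neither
condition is needed when $\k<3$, as the authors suspected
\cite[Remark 1.4]{AP20}. Also, $\k$ is defined there as
$\sup\{p>0:E[\rho_0^p]<1\}$, and the equality $E[\rho_0^\k]=1$ is used
implicitly, through the tail asymptotics quoted in the proof. This equality
cannot be omitted: when it fails, the upper bounds remain true and the lower
bounds are false. See Remark \ref{rem:necessary}.
\end{rem}

As in \cite{AP20}, we compare $n^{3/2}\Delta_n$ with a sum $S_n$ of quenched
third moments, using the Berry--Esseen inequality and a reverse inequality. The
main difficulty is to show that $S_n$, a sum of dependent heavy-tailed terms, is
unusually small infinitely often. The proof in \cite{AP20} cuts the environment
into ladder blocks and changes the measure on environments. It reduces $S_n$ to
block crossing times by an exact third moment recursion, applies a stable limit
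theorem based on \cite{PZ,PS}, and then decouples the blocks along a sparse
subsequence.

All of these steps can be avoided, because the terms of $S_n$ are monotone
functions of the environment. By Harris's inequality, the Laplace transform of
$S_n$ is at least what it would be for independent terms. A one-sided tail bound
and ergodicity then give \eqref{LI} in a few lines. For the lower bound, the
strong Markov property replaces the exact formulas for second and third moments,
and a martingale argument replaces Iglehart's tail asymptotics \cite{Igl}. Apart
from textbook probability, we quote only the transience criterion above and
Theorems \ref{th:BE} and \ref{th:Harris} below.

\subsection{Discussion and further questions}

The closest earlier work is \cite{AP20}, which contains the only other proof of
these theorems that we know. Besides the overall plan, we take from it the
subadditivity bound \eqref{fourth}, the inequality \eqref{skew} (with a
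different proof), the use of ladder heights to bound $S_n$ from below, and the
use of truncation and reflection when $\k=3$. The first-step recursion in
Section \ref{sec:prep}, and the induction on the order of the moment, are
adapted from \cite[Lemma 2.1]{AP19}. Other borrowed ideas are credited where
they appear.

Ahn and Peterson also conjecture that $n^{\frac32-\frac3\k}\Delta_n$ converges
in distribution when $\k\in(2,3)$, and they ask for the optimal rate in the
quenched CLT for the position of the walk. We do not address these questions.

\section{Notation and preliminary lemmas}\label{sec:prep}

From now on $\k\in(2,3]$. Assumption \ref{asm:k} forces $\rho_0$ to be
non-constant, so Jensen's inequality gives
\[
r_p:=E[\rho_0^p]<1\qquad\text{for }0<p<\k .
\]
The letters $c$ and $C$ denote deterministic constants in $(0,\infty)$ that may
change from line to line. Following \cite{PZ}, we write
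$\Pi_{j,i}=\rho_j\rho_{j+1}\cdots\rho_i$ and $W_i=\sum_{j\le i}\Pi_{j,i}$. Empty
products equal $1$.

Let $Y_i$ be the number of left steps that a walk started at $i$ makes before
it reaches $i+1$. This crossing takes time $1+2Y_i$, so
$T_n=n+2\sum_{i=0}^{n-1}Y_i$, with summands that are independent under $P_\w$.
Define
\[
m_{k,i}=E_\w[(1+Y_i)^k],\qquad \zeta_i=E_\w[Y_i^3],\qquad
S_n=\sum_{i=0}^{n-1}\zeta_i,\qquad V_n=\sum_{i=0}^{n-1}\Var_\w(Y_i).
\]
A quenched moment of $Y_i$ depends only on $(\w_x)_{x\le i}$, and as $i$ varies
it forms a stationary ergodic sequence.

We will use the standard monotone coupling. Let $\w,\w'\in(0,1]^\Z$ satisfy
$\w_x\le\w'_x$ for all $x$. Start a walk in each environment at $i$, and use the
same uniform variable for the $t$-th step of both. Their distance is always
even, and from a common site the second walk steps right whenever the first
does. So the second walk is never to the left of the first, and $Y_i'\le Y_i$.
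In particular, \emph{$\zeta_i$ and $m_{k,i}$ are non-increasing functions of
$\w$.}

Let $\w^{(z)}$ be the environment obtained by setting $\w_x=1$ for all $x\le z$.
In $\w^{(z)}$ a crossing from $i\ge z$ to $i+1$ is confined to a finite set, so
$Y_i$ has finite moments of all orders. Under the coupling, the value of $Y_i$
in $\w^{(z)}$ increases to its value in $\w$ as $z\to-\infty$. Hence so do its
moments.

\begin{lem}\label{lem:rec}
For $P$-a.e.\ $\w$ and all $z\le i$,
\begin{equation}\label{mean}
E_{\w^{(z)}}[Y_i]=\sum_{z<j\le i}\Pi_{j,i}
\qquad\text{and}\qquad E_\w[Y_i]=W_i .
\end{equation}
Moreover, for $k\ge2$,
\begin{equation}\label{series}
m_{k,0}\le 2^k\sum_{j\ge0}\Pi_{1-j,0}\,B_{-j},
\qquad\text{where } B_i=m_{k-1,i}^{k/(k-1)} .
\end{equation}
\end{lem}

\begin{proof}
We first work in $\w^{(z)}$, where $m_{k,z}=1$. Let $i>z$, and note that $1+Y_i$
counts the right steps of the crossing. With probability $\w_i$ it equals $1$.
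Otherwise the first step is to the left, and it is the sum of independent copies
of $1+Y_{i-1}$ and $1+Y_i$. Expanding the $k$-th power and solving for $m_{k,i}$
gives
\begin{equation}\label{rec}
m_{k,i}=1+\rho_i\sum_{a=1}^k\binom ka m_{a,i-1}\,m_{k-a,i},\qquad k\ge1 .
\end{equation}
For $k=1$ this reads $m_{1,i}=1+\rho_im_{1,i-1}$, which gives the first formula
in \eqref{mean}.

Keeping only the last term of \eqref{rec} shows that
$\rho_im_{a,i-1}\le m_{a,i}$ for every $a\ge1$. For $1\le a<k$, Jensen's
inequality gives $m_{a,i}m_{k-a,i}\le B_i$. As $B_i\ge1$, \eqref{rec} yields
\[
m_{k,i}\le\rho_im_{k,i-1}+2^kB_i .
\]
Iterating from $i=0$ down to $z$ gives \eqref{series} in $\w^{(z)}$, with the
sum restricted to $j\le|z|$. Now let $z\to-\infty$ and use monotone convergence.
\end{proof}

The next lemma is the only tail estimate we need. For $k=1$ it is a weak form of
the theorem of Kesten \cite{Kes} and Goldie \cite{Goldie}. Like Goldie, we
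compare $1+W_0$ with $\rho_0(1+W_{-1})$, but an upper bound requires no renewal
theory.

\begin{lem}\label{lem:tail}
For each $k\ge1$ there is $C_k<\infty$ such that
$P(m_{k,0}>x)\le C_kx^{-\k/k}$ for all $x>0$.
\end{lem}

\begin{proof}
Let $Z=m_{1,0}=1+W_0$. Then $Z=1+\rho_0Z'$, where $Z'=1+W_{-1}$ has the law of
$Z$ and is independent of $\rho_0$. Since $r_{\k-1}<1$, Minkowski's inequality
gives $E[Z^{\k-1}]<\infty$. Fix $x>0$ and let
\[
f(y)=\min(y^\k,\,x^{\k-1}y),\qquad y\ge0 .
\]
We have $f'(y)\le\k y^{\k-1}$ for $y\ne x$, so
$f(Z)\le f(\rho_0Z')+\k Z^{\k-1}$. Since $E[\rho_0^\k]\le1$, we also have, for
each $y\ge0$,
\[
E[f(\rho_0y)]\le\min(y^\k,\,r_1x^{\k-1}y)\le f(y)-(1-r_1)x^\k\ind{y>x}.
\]
Therefore
\[
E[f(Z)]\le E[f(Z)]-(1-r_1)x^\k P(Z>x)+\k E[Z^{\k-1}].
\]
Cancelling $E[f(Z)]$, which is at most $x^{\k-1}E[Z]<\infty$, proves the case
$k=1$.

Now let $k\ge2$ and assume the claim for $k-1$, so that
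$P(B_i>x)\le C_{k-1}x^{-\k/k}$ for all $x>0$. The factors $\Pi_{1-j,0}$ and
$B_{-j}$ in \eqref{series} are independent, and $\sum_{j\ge0}(j+1)^{-2}<2$.
Hence
\begin{align}
P(m_{k,0}>2^{k+1}x)
&\le\sum_{j\ge0}P\left((j+1)^2\,\Pi_{1-j,0}\,B_{-j}>x\right)\label{union}\\
&\le C_{k-1}x^{-\k/k}\sum_{j\ge0}(j+1)^{2\k/k}\,(r_{\k/k})^j .\notag
\end{align}
The last series converges because $r_{\k/k}<1$.
\end{proof}

We record three consequences. First, $\zeta_0\le m_{3,0}$, so
\begin{equation}\label{ztail}
P(\zeta_0>x)\le Cx^{-\k/3},\qquad x>0 .
\end{equation}
Second, $E[m_{2,0}]<\infty$ because $\k>2$. Since $P_\w(Y_0=0)=\w_0\in(0,1)$,
the ergodic theorem gives
\begin{equation}\label{var}
V_n/n\to E[\Var_\w(Y_0)]\in(0,\infty),\qquad P\text{-a.s.}
\end{equation}
Third, since $\k>2$ we can choose $p$ with $\frac4\k<\frac1p<\frac12+\frac3\k$.
Then $p<1$ and $E[m_{4,0}^p]<\infty$, so the ergodic theorem gives
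\begin{equation}\label{fourth}
\sum_{i=0}^{n-1}m_{4,i}\le\Big(\sum_{i=0}^{n-1}m_{4,i}^p\Big)^{1/p}
=O(n^{1/p})=o\big(n^{\frac12+\frac3\k}\big),\qquad P\text{-a.s.}
\end{equation}

\section{Upper bound on the rate of convergence}\label{sec:upper}

We use two classical inequalities.

\begin{thm}[Berry--Esseen; see {\cite[Chapter V]{Petrov}}]\label{th:BE}
Let $\xi_1,\dots,\xi_n$ be independent and centered, with $\sum_iE[\xi_i^2]=1$,
and let $F$ be the distribution function of their sum. Then
$\|F-\Phi\|_\infty\le C\sum_iE[|\xi_i|^3]$, where $C$ is an absolute constant.
\end{thm}

\begin{thm}[Harris \cite{Har}; see also \cite{EPW}]\label{th:Harris}
Let $f_1,\dots,f_n$ be bounded, non-negative, measurable functions of finitely
many independent real random variables, each non-decreasing in every variable.
Then $E[f_1\cdots f_n]\ge E[f_1]\cdots E[f_n]$.
\end{thm}

Apply Theorem \ref{th:BE} under $P_\w$ to the variables $(Y_i-W_i)/\sqrt{V_n}$,
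$0\le i<n$, whose sum has distribution function $F_{n,\w}$. Since
$E_\w[|Y_i-W_i|^3]\le\zeta_i+W_i^3\le2\zeta_i$, we obtain from \eqref{var} that
$P$-a.s.
\begin{equation}\label{upper}
n^{3/2}\Delta_n\le CS_n\qquad\text{for all large }n .
\end{equation}
So \eqref{LI} is a consequence of the following proposition.

\begin{prop}\label{prop:liminf}
If $\k\in(2,3)$, then $\liminf_{n\to\infty}n^{-3/\k}S_n=0$, $P$-a.s.
\end{prop}

\begin{proof}
Let $\alpha=\k/3<1$ and $L=\liminf_n n^{-1/\alpha}S_n$. Since $\zeta_0<\infty$
a.s., $L$ is invariant under shifts of the environment. By ergodicity it is
a.s.\ a constant in $[0,\infty]$. For $t>0$, \eqref{ztail} gives
\[
1-E[e^{-t\zeta_0}]=\int_0^\infty e^{-y}P(\zeta_0>y/t)\,dy\le Ct^\alpha .
\]
Each $e^{-t\zeta_i}$ is a non-decreasing function of $\w$. Applying Theorem
\ref{th:Harris} in $\w^{(z)}$ and letting $z\to-\infty$, we get
\[
E[e^{-tS_n}]\ge E[e^{-t\zeta_0}]^n .
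\]
Take $t=sn^{-1/\alpha}$ with $s>0$ fixed. By Fatou's lemma for bounded
variables,
\[
e^{-sL}=E\Big[\limsup_{n\to\infty}e^{-sn^{-1/\alpha}S_n}\Big]
\ge\lim_{n\to\infty}\Big(1-\frac{Cs^\alpha}{n}\Big)^n=e^{-Cs^\alpha}.
\]
Thus $L\le Cs^{\alpha-1}$ for every $s>0$. Letting $s\to\infty$ gives $L=0$.
\end{proof}

\subsection{Upper bound when \texorpdfstring{$\k=3$}{kappa=3}}

In this case one weak law of large numbers serves for both bounds. Put
\[
b=b_n=\lceil\log^2n\rceil,\qquad a_n=E[\zeta_0\wedge nb].
\]

\begin{prop}\label{prop:wlln}
If $\k=3$, then $(S_n-na_n)/(n\log n)\to0$ in $P$-probability.
\end{prop}

\begin{proof}
Let $\zeta_i'\le\zeta_i$ be the third moment of $Y_i$ in the environment
$\w^{(i-b)}$. It depends only on $\w_{i-b+1},\dots,\w_i$. Define
\[
\eta_i=\zeta_i'\wedge\frac nb,\qquad D_i=(\zeta_i\wedge nb)-\eta_i\ge0 .
\]
By \eqref{ztail}, $P(\max_{0\le i<n}\zeta_i>nb)\le C/b\to0$. Off this event,
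\[
S_n-na_n=\sum_{i=0}^{n-1}(\eta_i-E[\eta_i])+\sum_{i=0}^{n-1}(D_i-E[D_i]).
\]
The variables $\eta_i$ and $\eta_j$ are independent when $|i-j|\ge b$, and
$E[\eta_0^2]\le Cn/b$ by \eqref{ztail}. So the first sum has variance at most
$2bnE[\eta_0^2]\le Cn^2$. The second sum has $L^1$ norm at most $2nE[D_0]$. It
therefore suffices to show that $E[D_0]=o(\log n)$.

Couple $Y_0$ with its counterpart $Y_0'\le Y_0$ in $\w^{(-b)}$, and let $q$ be
the quenched probability that they differ. Both are integers, so by
\eqref{mean}
\[
q\le E_\w[Y_0-Y_0']=\sum_{j\le-b}\Pi_{j,0},
\qquad\text{and hence}\qquad E[q]\le Cr_1^b .
\]
H\"older's inequality gives
$\zeta_0-\zeta_0'\le E_\w[Y_0^3\ind{Y_0\ne Y_0'}]\le m_{4,0}^{3/4}q^{1/4}$. By
Lemma \ref{lem:tail} and Markov's inequality,
\[
P(\zeta_0-\zeta_0'>1)\le P(m_{4,0}>n^2)+P(q>n^{-6})
\le Cn^{-3/2}+Cn^6r_1^b=O(n^{-3/2}).
\]
Finally, comparing both terms of $D_0$ with $\zeta_0\wedge(n/b)$ and using
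\eqref{ztail},
\[
E[D_0]\le\int_{n/b}^{nb}P(\zeta_0>x)\,dx+1+nP(\zeta_0-\zeta_0'>1)
=O(\log\log n).\qedhere
\]
\end{proof}

By \eqref{ztail} we have $a_n\le C\log n$ for large $n$. Together with
\eqref{upper} and Proposition \ref{prop:wlln}, this proves the upper bound in
Theorem \ref{th:k3}.

\begin{rem}\label{rem:necessary}
Suppose that $\k=\sup\{p>0:E[\rho_0^p]<1\}$ lies in $(2,3]$. Then $r_p<1$ for
$0<p<\k$, and $E[\rho_0^\k]\le1$ by Fatou's lemma. These are the only moment
conditions used so far, so the upper bounds hold with this definition of $\k$.

If $E[\rho_0^\k]<1$, however, then $E[m_{1,0}^\k]<\infty$ by Minkowski's
inequality. Integrating \eqref{union} against $x^{\k/k-1}\,dx$ shows inductively
that $E[m_{k,0}^{\k/k}]<\infty$ for all $k$. Hence
$S_n\le(\sum_{i=0}^{n-1}\zeta_i^{\k/3})^{3/\k}=O(n^{3/\k})$ a.s., and by
\eqref{upper} the lower bounds in both theorems fail. This case is compatible
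with the other hypotheses of \cite{AP20}: take $\rho_0$ to be a small multiple
of a variable with density proportional to $x^{-\k-1}(\log x)^{-3}$ on
$[2,\infty)$.
\end{rem}

\section{Lower bound on the rate of convergence}\label{sec:lower}

We begin with a reverse Berry--Esseen inequality. Such inequalities were
obtained by Hall and Barbour \cite{HB} using Stein's method, and a variant of
theirs is used in \cite{AP20}. The version we need follows directly from
Lindeberg's replacement method \cite{Lin}.

\begin{lem}\label{lem:reverse}
In the setting of Theorem \ref{th:BE}, let $\Lambda=\sum_iE[\xi_i^4]<\infty$.
Then, with an absolute constant $C$,
\[
\Big|\sum_{i=1}^nE[\xi_i^3]\Big|\le C\big(\|F-\Phi\|_\infty+\Lambda\big).
\]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_n$ be centered Gaussian variables with $E[g_i^2]=E[\xi_i^2]$,
independent of each other and of the $\xi_i$. Put $Z=\sum_i\xi_i$,
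$G=\sum_ig_i$ and $U_i=\sum_{j<i}\xi_j+\sum_{j>i}g_j$. All derivatives of $\Phi$
are bounded, and $E[g_i^4]\le3E[\xi_i^4]$. Taylor's formula therefore gives
\begin{align}
E[\Phi(Z)]-E[\Phi(G)]
&=\sum_iE\big[\Phi(U_i+\xi_i)-\Phi(U_i+g_i)\big]\notag\\
&=\frac16\sum_iE[\xi_i^3]\,E[\Phi'''(U_i)]+O(\Lambda).\label{swap}
\end{align}
To pass from $G$ to $U_i$, replace $g_j$ by $\xi_j$ for each $j<i$ and then
delete $g_i$. By Taylor's formula again, each replacement changes the
expectation of $\Phi'''$ by $O(E[|\xi_j|^3])$, and the deletion changes it by
$O(E[\xi_i^2])$. The Cauchy--Schwarz inequality gives
$\sum_jE[|\xi_j|^3]\le\sqrt\Lambda$ and $E[\xi_i^2]\le\sqrt\Lambda$. Thus
$E[\Phi'''(U_i)]=E[\Phi'''(G)]+O(\sqrt\Lambda)$ uniformly in $i$, and
\eqref{swap} becomes
\[
E[\Phi(Z)]-E[\Phi(G)]=\frac16E[\Phi'''(G)]\sum_iE[\xi_i^3]+O(\Lambda).
\]
Write $\varphi=\Phi'$. The left side equals $\int(\Phi-F)\varphi$, so its
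absolute value is at most $\|F-\Phi\|_\infty$. On the right,
$E[\Phi'''(G)]=\int\varphi''\varphi=-\int(\varphi')^2\ne0$.
\end{proof}

Next we show that centering destroys at most a fixed fraction of the third
moment of $Y_i$. The reason is that $Y_i$ is ``new worse than used''. This is a
known property of geometric sums \cite{Bro}, and integrating it to obtain moment
inequalities is a standard device of reliability theory \cite{BP}.

\begin{lem}\label{lem:skew}
For $P$-a.e.\ $\w$ and every $i$, we have $E_\w[(Y_i-W_i)^3]\ge\zeta_i/10$.
\end{lem}

\begin{proof}
Drop the index $i$ from $Y$, $W$ and $\zeta$, and put $\gamma=E_\w[(Y-W)^3]$ and
$H(s)=P_\w(Y\ge s)$ for $s>0$. On the event $\{Y\ge s\}$, the walk is to the
left of $i$ just after its $\lceil s\rceil$-th left step. It must then return to
$i$, where the crossing starts afresh. By the strong Markov property,
\[
H(s+t)\ge H(s)H(t),\qquad s,t>0 .
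\]
Multiply by $2s$ and integrate over $s$ and $t$. The left side becomes
$\int_0^\infty y^2H(y)\,dy=\zeta/3$, and the right side becomes $E_\w[Y^2]\,W$.
Therefore
\begin{equation}\label{skew}
\gamma=\zeta-3WE_\w[Y^2]+2W^3\ge2W^3 .
\end{equation}
Since $Y-W\ge-W$, we have $|Y-W|^3\le(Y-W)^3+2W^3$, and so
$E_\w[|Y-W|^3]\le2\gamma$. Hence
$\zeta\le4E_\w[|Y-W|^3]+4W^3\le10\gamma$.
\end{proof}

Apply Lemma \ref{lem:reverse} under $P_\w$ to the variables
$(Y_i-W_i)/\sqrt{V_n}$. Using Lemma \ref{lem:skew} and
$E_\w[(Y_i-W_i)^4]\le2m_{4,i}$, we get
\[
\frac{S_n}{10V_n^{3/2}}\le C\Big(\Delta_n+\frac{2}{V_n^2}\sum_{i=0}^{n-1}m_{4,i}\Big).
\]
By \eqref{var} and \eqref{fourth}, it follows that $P$-a.s.
\begin{equation}\label{lower}
n^{3/2}\Delta_n\ge cS_n-o(n^{3/\k})\qquad\text{as }n\to\infty .
\end{equation}
The next proposition therefore gives \eqref{LS} and completes the proof of
Theorem \ref{th:main}.

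\begin{prop}\label{prop:limsup}
We have $\limsup_{n\to\infty}n^{-3/\k}S_n=\infty$, $P$-a.s.
\end{prop}

\begin{proof}
Let $\nu_0=0$, and for $j\ge1$ define
\[
\nu_j=\inf\{n>\nu_{j-1}:\Pi_{\nu_{j-1},n-1}<1\},\qquad
M_j=\max_{\nu_{j-1}\le i<\nu_j}\Pi_{\nu_{j-1},i}.
\]
Since $P(\nu_1>n)\le P(\Pi_{0,n-1}\ge1)\le r_1^n$, we have $E[\nu_1]<\infty$.
The pairs $(\nu_j-\nu_{j-1},M_j)$ are i.i.d., so $\nu_j/j\to E[\nu_1]$ a.s.

Because $E[\rho_0^\k]=1$, the process $(\Pi_{0,n-1}^\k)_{n\ge0}$ is a martingale
with mean $1$. When stopped at $\nu_1$ it is dominated by $1+M_1^\k$. If
$E[M_1^\k]$ were finite, dominated convergence would give
$E[\Pi_{0,\nu_1-1}^\k]=1$, which is impossible as $\Pi_{0,\nu_1-1}<1$. Hence
$E[M_1^\k]=\infty$, and so $\sum_jP(M_j^\k>Kj)=\infty$ for every $K>0$. By the
second Borel--Cantelli lemma, $\limsup_jM_j^\k/j=\infty$ a.s.

Finally, $\zeta_i\ge W_i^3\ge\Pi_{\nu_{j-1},i}^3$ for $i\ge\nu_{j-1}$, so
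$S_{\nu_j}\ge M_j^3$. Thus $\nu_j^{-3/\k}S_{\nu_j}\ge(M_j^\k/\nu_j)^{3/\k}$,
which is a.s.\ unbounded.
\end{proof}

\subsection{Lower bound when \texorpdfstring{$\k=3$}{kappa=3}}

By \eqref{lower} and Proposition \ref{prop:wlln}, it remains only to show that
$a_n\ge c\log n$ for large $n$. Let $A_j=\Pi_{1-j,0}^3$ for $j\ge1$, so that
$E[A_j]=1$ and
\[
\zeta_0\ge W_0^3\ge\sum_{j\ge1}A_j .
\]
The hypotheses of Theorem \ref{th:k3} give
$\beta:=E[\rho_0^3\log^+(\rho_0^3)]\in(0,\infty)$. Since $\log^+$ of a product
is at most the sum of $\log^+$ of its factors, $E[A_j\log^+A_j]\le j\beta$.
Hence, for $j\le J:=\lfloor(\log n)/(4\beta)\rfloor$,
\[
E\big[A_j\ind{A_j>\sqrt n}\big]\le\frac{2j\beta}{\log n}\le\frac12 .
\]
For large $n$ we have $J\le\sqrt n$, so $\sum_{j=1}^JA_j\ind{A_j\le\sqrt n}$ is
at most $\zeta_0\wedge n$. Taking expectations gives $a_n\ge J/2$, which
completes the proof of Theorem \ref{th:k3}. \qed

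\end{document}
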